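\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bq}{\mathbf q}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title[Commuting zeros and the Strong Nullstellensatz]{Commuting zeros and the Strong Nullstellensatz for polynomials in several variables over a division ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we characterize the division rings $D$ over which a polynomial vanishing at the commuting zeros of a right ideal of $D[q_1,\ldots,q_n]$ must vanish at all its zeros in $D^n$. The non-commutative examples of finite dimension over the centre turn out to be the Hamilton quaternions over formally real Pythagorean fields. As an application, we determine the locally finite division rings for which the Strong Nullstellensatz holds on the whole of $D^n$, and we construct such rings of infinite dimension over their centre.
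\end{abstract}
\maketitle

\section{Introduction}

Over an algebraically closed field, the Hilbert Nullstellensatz recovers the radical of an ideal from its zeros. When the field is replaced by a division ring $D$, there are two natural places in which to look for zeros: the set $D^n_c$ of points with commuting components, and the whole space $D^n$. Our aim is to decide when the two choices carry the same information, and to find out whether the Nullstellensatz on $D^n$ is a peculiarity of fields and quaternions.

We work in the ring $D[q_1,\ldots,q_n]$ of polynomials in central variables, whose elements
\[P=\sum_{\ell}q_1^{\ell_1}\cdots q_n^{\ell_n}c_\ell,\qquad c_\ell\in D,\]
are evaluated at any point of $D^n$ by substitution in the order displayed. For the real quaternions $\mathbb H$ these are the slice regular polynomials. If $I$ is a right ideal, $\V(I)$ denotes the set of its common zeros in $D^n$, and $\V_c(I)=\V(I)\cap D^n_c$. The right ideal generated by the polynomials which vanish on a set $U$ is denoted by $\J(U)$.

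For $D=\mathbb H$, Alon and Paran \cite{AP1} proved that $\J(\V_c(I))$ is the intersection $\sqrt I$ of the completely prime right ideals containing $I$; other descriptions of this ideal are given in \cite{Ar1,Ci}. The equality
\begin{equation}\label{N}
\J(\V(I))=\sqrt I
\end{equation}
was obtained in two variables by Gori, Sarfatti and Vlacci \cite{GSV1}, and in general by the same authors \cite{GSV2} and, independently, by Alon and Paran \cite{AP2}. In both proofs the essential point is that
\begin{equation}\label{Z}
\text{\em every polynomial which vanishes on $\V_c(I)$ vanishes on $\V(I)$.}
\end{equation}
We call a division ring {\em slice determined} if \eqref{Z} holds for all $n$ and all $I$. Alon, Chapman and Paran \cite{ACP} gave a further proof that $\mathbb H$ has this property, and constructed a quaternion algebra which does not have it. This leaves the problem of finding which division rings are slice determined. Our answer is the following.

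\begin{theorem*}
Let $D$ be a division ring with centre $F$.
\begin{enumerate}
\item $D$ is slice determined if and only if, for the centralizer $C_a$ of every $a\in D$, every system $P_1=\cdots=P_r=0$, $Q\neq0$ with coefficients in $C_a$ which has a commuting solution in $D$ has one in $C_a$.
\item If $D$ is algebraic over $F$, this happens if and only if there is a Galois extension $N/F$ such that the same finite extensions of $F$ embed in $D$ and in $N$.
\item If $1<\dim_FD<\infty$, this happens if and only if $F$ is formally real and Pythagorean and $D$ is the Hamilton algebra $(-1,-1)_F$.
\end{enumerate}
\end{theorem*}

\noindent The first criterion can be applied to transcendental division rings as well. We use it to show that a division ring of quantum Hahn series is slice determined. In contrast, both \eqref{N} and \eqref{Z} fail over the algebraically closed skew field of Makar-Limanov \cite{ML}.

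The method comes from \cite{GSV2}. There, multiplication by a variable is used to conjugate the preceding coordinates of a zero. This produces a sphere of zeros, called a {\em balloon}, which meets $\V_c(I)$, and one concludes by freezing the last coordinates and arguing by induction on $n$. We keep the conjugation and the induction. What replaces the balloon is the fact that the frozen ideal is defined over the centralizer of the frozen coordinate.

We then turn to the Strong Nullstellensatz \eqref{N}. It forces every non-constant polynomial in one variable to have a root. Hence, by a theorem of Baer (see \cite{Ni} and \cite[\S16]{Lam}), in finite dimension it can hold only for algebraically closed fields and for the quaternions over real closed fields. As far as we know, no other division ring was known to satisfy it. We prove that there are many.

\begin{theorem*}
A locally finite division ring $D$ with centre $F$ satisfies \eqref{N} for all $n$ and $I$ if and only if $F$ is perfect and every non-constant polynomial in $F[q]$ has a root in $D$. Every countable division ring of characteristic zero and of finite dimension over its centre embeds in such a ring $D$ with $\dim_FD=\infty$.
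\end{theorem*}

\noindent We do not characterize \eqref{N} outside the locally finite case.

Let us compare these statements with recent work on general division rings, which concerns maximal ideals. Paran \cite{Pa1} asked over which division rings all maximal one-sided ideals come from points of $D^n_c$, and Aryapoor \cite{Ar2} showed that every division ring embeds in one with this property. In \cite{Pa2}, Paran proved that among non-commutative division rings of finite dimension, only the quaternions over real closed fields have the property that maximal one-sided ideals contract to maximal ones in fewer variables. These results do not involve zeros with non-commuting components, and the class in item (3) above is strictly larger than the one found in \cite{Pa2}.

Section 2 collects notation and some preliminary facts. Section 3 contains the proof of the first theorem, together with the transcendental examples. The second theorem is proved in Section 4.

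\section{Introduction to polynomials over a division ring}

Let $D$ be a division ring with centre $F$. We say that $D$ is {\em algebraic} if each of its elements is algebraic over $F$, and {\em locally finite} if each finite subset lies in an $F$-subalgebra of finite dimension. Embeddings of extensions of $F$ are understood to be $F$-linear. For $a\in D$ we put $C_a=\{u\in D: ua=au\}$.

We write $R_n=D[q_1,\ldots,q_n]$ and denote its product by $*$, so that $(\bq^\ell c)*(\bq^\mu d)=\bq^{\ell+\mu}cd$. This ring is Noetherian. The value of $P=\sum\bq^\ell c_\ell$ at $\ba\in D^n$ is
\[P(\ba)=\sum_\ell a_1^{\ell_1}\cdots a_n^{\ell_n}c_\ell .\]
For $U\subseteq D^n$, let $E_U$ be the set of polynomials vanishing on $U$, and let $\J(U)$ be the right ideal it generates. In particular $\J(\varnothing)=R_n$.

\begin{definition}
A proper right ideal $H$ of $R_n$ is {\em completely prime} if the conditions $P*H\subseteq H$ and $P*Q\in H$ force $P\in H$ or $Q\in H$. The {\em radical} $\sqrt I$ is the intersection of the completely prime right ideals containing $I$, with $\sqrt{R_n}=R_n$.
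\end{definition}

\noindent Completely prime right ideals were introduced by Reyes \cite{Re}. By Schur's Lemma, every maximal right ideal is completely prime.

The conjugation identity of \cite{GSV2} is valid over any $D$, and has the following consequence.

\begin{lemma}\label{ideal}
For every right ideal $I$ of $R_n$ we have $\J(\V(I))=E_{\V(I)}$.
\end{lemma}
\begin{proof}
Let $\ba\in\V(I)$ and $P\in R_n$. If $a_j=0$, then $(P*q_j)(\ba)=0$. Otherwise, checking on monomials,
\[(P*q_j)(\ba)=a_jP(\ba'),\qquad \ba'=(a_j^{-1}a_1a_j,\ldots,a_j^{-1}a_{j-1}a_j,a_j,\ldots,a_n).\]
Letting $P$ vary in $I$, we see that $\ba'\in\V(I)$. Letting $P$ vary in $E_{\V(I)}$, we then see that this set is stable under multiplication by $q_j$. It is also a right vector space over $D$, hence a right ideal.
\end{proof}

A point $\bb\in D^n_c$ makes $D$ into a right $R_n$-module, which we denote by $D_\bb$, through the rule $u\cdot P=\sum\bb^\ell uc_\ell$. We have
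\begin{equation}\label{action}
u\cdot P=u\,P(u^{-1}\bb u)\qquad\text{for } u\ne0 .
\end{equation}
In particular $E_\bb$ is the annihilator of $1\in D_\bb$, and so it is a maximal right ideal. We say that a module is {\em split} if it is a direct sum of submodules of dimension one over $D$. Split modules provide commuting zeros.

\begin{lemma}\label{split}
Let $M$ be a split right $R_n$-module, and let $w\in M$ and $Q\in R_n$ satisfy $w\cdot Q\neq0$. Then there is $\bb\in D^n_c$ such that $Q(\bb)\ne0$, while $P(\bb)=0$ for every $P$ with $w\cdot P=0$.
\end{lemma}
\begin{proof}
After projecting on a suitable summand, we may assume that $M=wD$. Define $b_i$ by $w\cdot q_i=wb_i$. Then $(w\cdot q_i)\cdot q_j=wb_jb_i$, so that the $b_i$ commute, and $w\cdot P=wP(\bb)$ for every $P$.
\end{proof}

We shall use three classical facts, which need no finiteness assumption on $D$ (see \cite{Dr,Lam}).
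\begin{itemize}
\item The tensor product over $F$ of $D$ and a simple $F$-algebra is simple.
\item Two embeddings in $D$ of a finite field extension of $F$ are conjugate (Skolem--Noether).
\item If $a\in D$ is algebraic over $F$, then the centre of $C_a$ is $F(a)$.
\end{itemize}

\begin{lemma}\label{embed}
If a finite field extension $K$ of $F$ embeds in $D$, then every right module over $K\otimes_FD$ is split.
\end{lemma}
\begin{proof}
The ring $K\otimes_FD$ is simple Artinian, so each of its modules is a direct sum of copies of its unique simple module. If $\iota$ is an embedding, the rule $u\cdot(k\otimes d)=\iota(k)ud$ makes $D$ into a simple module.
\end{proof}

\begin{lemma}\label{faithful}
Let $b\in D$ be algebraic over $F$, with minimal polynomial $f$. Then $f$ annihilates $D_b$, and no non-zero $h\in D[q]$ of smaller degree does.
\end{lemma}
\begin{proof}
We have $u\cdot f=f(b)u=0$. The polynomial $h=\sum q^jh_j$ acts on $D$ as the element $\sum b^j\otimes h_j$ of $D\otimes_FD^{\rm op}$. This element is non-zero, since the powers of $b$ involved are independent over $F$. The ring $D\otimes_FD^{\rm op}$ is simple, and therefore it acts faithfully.
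\end{proof}

\section{Vanishing sets of polynomials over a division ring}

In this section we compare $\V(I)$ with $\V_c(I)$. The general criterion is Theorem \ref{criterion}. In Theorems \ref{algebraic} and \ref{finite} we make it explicit for algebraic division rings and for those of finite dimension.

\subsection{Commuting zeros over an arbitrary division ring}

Fix $n\geq2$ and $a\in D$. For $P=\sum\bq^\ell c_\ell\in R_n$ put
\[\hat P=\sum_\ell q_1^{\ell_1}\cdots q_{n-1}^{\ell_{n-1}}a^{\ell_n}c_\ell\in R_{n-1},\]
so that $\hat P(\bb)=P(\bb,a)$ for every $\bb\in D^{n-1}$. We first describe the effect of this operation on a right ideal.

\begin{proposition}\label{freeze}
Let $I$ be a right ideal of $R_n$. Then $\hat I=\{\hat P:P\in I\}$ is a right ideal of $R_{n-1}$, with
\[\V(\hat I)=\{\bb\in D^{n-1}:(\bb,a)\in\V(I)\},\]
and it is generated by finitely many polynomials with coefficients in $C_a$.
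\end{proposition}
\begin{proof}
The map $P\mapsto\hat P$ is additive and $\widehat{P*Q}=\hat P*Q$ for $Q\in R_{n-1}$. Hence $\hat I$ is a right ideal, and the description of its zeros is immediate. For the last assertion we may assume $a\neq0$. Since $\widehat{P*q_n}=a*\hat P$, the right ideal $\hat I$ is stable under the map $\sigma(T)=a*T*a^{-1}$, which conjugates the coefficients of $T$.

We show, by induction on the number of monomials, that every $T\in\hat I$ is a right $D$-linear combination of elements of $\hat I$ fixed by $\sigma$. Let $T\neq0$. Among the non-zero elements of $\hat I$ all of whose monomials occur in $T$, choose $T_0$ with as few monomials as possible, and normalize it so that one coefficient is $1$. Then $\sigma(T_0)-T_0\in\hat I$ involves a proper subset of the monomials of $T_0$, and so it is zero. For a suitable $c\in D$, the polynomial $T-T_0*c$ has fewer monomials than $T$, and the induction applies.

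The polynomials fixed by $\sigma$ are those with coefficients in $C_a$, and finitely many of them suffice because $R_{n-1}$ is Noetherian.
\end{proof}

\begin{remark}
Let $D=\mathbb H$ and $(\bb,a)\in\V(I)$, where $\bb\in\mathbb H^{n-1}_c$ has a component $b_l\notin C_a$. Then $C_a$ is commutative and $\mathbb H=C_a+b_lC_a$. A polynomial over $C_a$ which kills $1\in D_\bb$ therefore kills all of $D_\bb$. By \eqref{action} and Proposition \ref{freeze}, all the points $(u^{-1}\bb u,a)$ lie in $\V(I)$. They form a balloon in the sense of \cite{GSV2}.
\end{remark}

In the opposite direction, equations over $C_a$ define right ideals whose zeros are easy to control.

\begin{lemma}\label{test}
Let $P_1,\ldots,P_r\in C_a[q_1,\ldots,q_{n-1}]$, and let $I$ be the right ideal of $R_n$ generated by these polynomials and $q_n-a$. If $\bb\in D_c^{n-1}$ is a common zero of the $P_i$, then $(\bb,a)\in\V(I)$. Every point of $\V_c(I)$ has this form, with the components of $\bb$ in $C_a$.
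\end{lemma}
\begin{proof}
Write $\ell=(\ell',\ell_n)$. At the point $(\bb,a)$, the polynomial $(q_n-a)*\bq^\ell$ vanishes and $P_i*\bq^\ell$ takes the value $\bb^{\ell'}P_i(\bb)a^{\ell_n}=0$. These polynomials span $I$ as a right vector space over $D$, so $(\bb,a)\in\V(I)$. The last assertion follows by evaluating the generators.
\end{proof}

\begin{definition}
A division subring $C$ of $D$ is {\em relatively closed} if, for all $m\geq1$ and all $P_1,\ldots,P_r,Q\in C[q_1,\ldots,q_m]$, the system
\begin{equation}\label{system}
P_1(\bb)=\cdots=P_r(\bb)=0,\qquad Q(\bb)\ne0
\end{equation}
has a solution in $C^m_c$ whenever it has one in $D^m_c$.
\end{definition}

We can now run the induction of \cite[Theorem 4.1]{GSV2} over an arbitrary division ring.

\begin{theorem}\label{criterion}
A division ring $D$ is slice determined if and only if $C_a$ is relatively closed for every $a\in D$.
\end{theorem}
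\begin{proof}
Suppose that $D$ is slice determined, and let $\bb\in D^m_c$ solve a system \eqref{system} with coefficients in $C_a$. Take $I\subseteq R_{m+1}$ as in Lemma \ref{test}. The polynomial $Q$ does not vanish at $(\bb,a)\in\V(I)$, so it does not vanish at some point $(\bb',a)$ of $\V_c(I)$. Then $\bb'$ is a commuting solution in $C_a$.

Conversely, suppose that all the $C_a$ are relatively closed. We prove \eqref{Z} by induction on $n$. For $n=1$ the two sets of zeros coincide. Let $n\ge2$, let $Q$ vanish on $\V_c(I)$, and let $(\ba',a)\in\V(I)$. Freeze the last variable at $a$. By Proposition \ref{freeze}, $\hat I$ has generators $P_1,\ldots,P_r$ with coefficients in $C_a$. Write
\[\hat Q=\sum_sQ_s*e_s,\]
where the $Q_s$ have coefficients in $C_a$ and the $e_s\in D$ are left linearly independent over $C_a$.

We claim that $\hat Q$ vanishes on $\V_c(\hat I)$. If not, there are $\bb\in\V_c(\hat I)$ and an index $t$ with $Q_t(\bb)\neq0$. Since $C_a$ is relatively closed, there is a commuting tuple $\bb'$ in $C_a$ with $P_i(\bb')=0$ for all $i$ and $Q_t(\bb')\ne0$. As $E_{\bb'}$ is a right ideal, it contains $\hat I$, and therefore $(\bb',a)\in\V_c(I)$. On the other hand all the values $Q_s(\bb')$ lie in $C_a$, so that
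\[Q(\bb',a)=\sum_sQ_s(\bb')e_s\neq0 .\]
This contradiction proves the claim.

By the inductive hypothesis, $\hat Q$ vanishes on $\V(\hat I)$, which contains $\ba'$. Hence $Q(\ba',a)=0$.
\end{proof}

Let us look at two transcendental situations. The first one is an obstruction to both \eqref{N} and \eqref{Z}.

\begin{proposition}\label{weyl}
If $az-za=1$ for some $a,z\in D$, then \eqref{N} and \eqref{Z} fail for $I=(q_1-q_2)^2*R_2$.
\end{proposition}
\begin{proof}
Put $b=a+z^{-1}$. From $az^{-1}-z^{-1}a=-z^{-2}$ we get $b^2-2ba+a^2=0$. The value of $(q_1-q_2)^2*q_1^iq_2^j$ at $(b,a)$ is $b^i(b^2-2ba+a^2)a^j$, so $(b,a)\in\V(I)$. The polynomial $q_1-q_2$ does not vanish at this point. However, it vanishes on $\V_c(I)$, and it belongs to $\sqrt I$ because it is central and its square lies in $I$. By Lemma \ref{ideal}, both statements fail.
\end{proof}

\noindent This applies to every division ring containing a Weyl algebra, and in particular to the algebraically closed skew field of \cite{ML}.

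The quantum commutation relation leads to a different behaviour. Order $\Gamma=\mathbb Q^2$ lexicographically and put $\omega(\gamma,\delta)=\gamma_1\delta_2-\gamma_2\delta_1$. Let $\mathcal H$ be the ring of series $\sum_{\gamma\in\Gamma}c_\gamma x^\gamma$ with well-ordered support, where the coefficients $c_\gamma\in\mathbb C$ are central and
\[x^\gamma x^\delta=e^{\omega(\gamma,\delta)}x^{\gamma+\delta}.\]
It is a division ring \cite{Ne}, and the least exponent of a series defines a valuation $v$. For a one-dimensional $\mathbb Q$-subspace $\Lambda$ of $\Gamma$, the series supported in $\Lambda$ form a commutative field $K_\Lambda$. This is the Hahn field over $\mathbb C$ with value group $\mathbb Q$, which is algebraically closed \cite{Mac}. The fields $K_\Lambda$ play the role of the complex slices of $\mathbb H$.

\begin{lemma}\label{normalform}
Every $a\in\mathcal H\setminus\mathbb C$ is conjugate to an element of some $K_\Lambda$. The centralizer of every $k\in K_\Lambda\setminus\mathbb C$ is $K_\Lambda$.
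\end{lemma}
\begin{proof}
Subtracting a constant and rescaling, we may assume $a=x^\gamma(1+\varepsilon)$, where $\gamma\ne0$ and $\varepsilon$ has positive support. Put $\Lambda=\mathbb Q\gamma$ and $\theta(w)=x^{-\gamma}wx^\gamma$, so that $\theta(x^\delta)=e^{2\omega(\delta,\gamma)}x^\delta$. The semigroup $S$ generated by the support of $\varepsilon$ is well ordered \cite{Ne}. We look for $w$ supported in $S\setminus\Lambda$ and $\kappa$ supported in $S\cap\Lambda$ such that $a(1+w)=(1+w)x^\gamma(1+\kappa)$, that is,
\[\theta(w)-w+\kappa=\varepsilon+\varepsilon w-\theta(w)\kappa .\]
For $\delta\in S$, the coefficient of $x^\delta$ on the left is $\kappa_\delta$ if $\delta\in\Lambda$, and is $w_\delta$ times the non-zero number $e^{2\omega(\delta,\gamma)}-1$ otherwise. The coefficient on the right involves only coefficients of $w$ and $\kappa$ with exponent less than $\delta$. The equation is thus solved by transfinite recursion on $S$.

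For the second assertion, decompose a series into its parts supported in the cosets $\delta+\Lambda$. These parts lie in $x^\delta K_\Lambda=K_\Lambda x^\delta$, and multiplication by $K_\Lambda$ on either side acts on each of them separately. A non-zero element of $x^\delta K_\Lambda$ commutes with $k$ if and only if $x^\delta$ does, which happens exactly when $\delta\in\Lambda$.
\end{proof}

\begin{proposition}
The division ring $\mathcal H$, whose centre is $\mathbb C$, is slice determined.
\end{proposition}
\begin{proof}
By Theorem \ref{criterion} and Lemma \ref{normalform}, it is enough to show that each $K_\Lambda$ is relatively closed. Let $\bb\in\mathcal H^m_c$ and
\[\mathfrak b=\{P\in K_\Lambda[q_1,\ldots,q_m]:P(\bb)=0\}.\]
By the classical Nullstellensatz over $K_\Lambda$, we only have to prove that the ideal $\mathfrak b$ is radical. Lemma \ref{normalform} allows us to write $\bb=u^{-1}\bb'u$, with all the components of $\bb'$ in one field $K_{\Lambda'}$. By \eqref{action}, $\mathfrak b$ is the annihilator of $u$ in $\mathcal H_{\bb'}$, regarded as a module over $K_\Lambda[q_1,\ldots,q_m]$.

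If $\Lambda'=\Lambda$, this module embeds in the product of the modules $x^\delta K_\Lambda$, which have dimension one over $K_\Lambda$. Hence $\mathfrak b$ is an intersection of maximal ideals.

If $\Lambda'\neq\Lambda$, a polynomial $P$ acts by a map $y\mapsto\sum_sk'_syk_s$, with $k_s'\in K_{\Lambda'}$ and $k_s\in K_\Lambda$. By Gaussian elimination over $\mathbb C$, we can arrange that all these elements are non-zero and that the $v(k'_s)$ are distinct. Since $\Gamma=\Lambda\oplus\Lambda'$, for $y\ne0$ the terms $k'_syk_s$ then have distinct valuations. Thus $P$ acts either as zero or injectively, and $\mathfrak b$ is prime.
\end{proof}

\subsection{Commuting zeros over an algebraic division ring}

For algebraic elements, ideals in two variables already impose strong restrictions. We shall need only the following special case of \eqref{Z}, obtained from the constant polynomial $1$:
\begin{equation}\label{W}
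\text{for every right ideal $I$ of $R_2$,}\quad \V(I)\neq\varnothing\ \Longrightarrow\ \V_c(I)\neq\varnothing .
\end{equation}

\begin{lemma}\label{composita}
Assume \eqref{W}. Let $a,b\in D$ be algebraic over $F$, and let $f$ be the minimal polynomial of $b$ over $F$. Then every irreducible factor $g$ of $f$ over $F(a)$ has a root in $C_a$.
\end{lemma}
\begin{proof}
Write $f=h*g$ over $F(a)$. By Lemma \ref{faithful} there is $y\in D_b$ with $u=y\cdot h\ne0$, and $u\cdot g=y\cdot f=0$. By \eqref{action}, $u^{-1}bu$ is a root of $g$. According to Lemma \ref{test}, the right ideal generated by $g(q_1)$ and $q_2-a$ has a zero. It therefore has a commuting zero, whose first component is a root of $g$ in $C_a$.
\end{proof}

\begin{lemma}\label{inseparable}
If $a\in D$ is algebraic and not separable over $F$, then $az-za=1$ for some $z\in D$.
\end{lemma}
\begin{proof}
The minimal polynomial of $a$ factors over $F(a)$ as $h*(q-a)^2$. By Lemma \ref{faithful} there is $y\in D_a$ which is not killed by $h*(q-a)$. Put $u=y\cdot h$. Then $w=u\cdot(q-a)=au-ua$ is non-zero, and $aw-wa=w\cdot(q-a)=0$. We can take $z=uw^{-1}$.
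\end{proof}

These two lemmas lead to a description in terms of subfields. The field $N$ below, which may have infinite degree over $F$, is $\mathbb C$ when $D=\mathbb H$.

\begin{theorem}\label{algebraic}
For a division ring $D$ which is algebraic over its centre $F$, the following are equivalent:
\begin{enumerate}
\item $D$ is slice determined;
\item \eqref{Z} holds for every right ideal of $R_2$;
\item there is a Galois extension $N/F$ such that a finite field extension of $F$ embeds in $D$ if and only if it embeds in $N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). Assume (2). By Proposition \ref{weyl} and Lemma \ref{inseparable}, every element of $D$ is separable over $F$. Inside an algebraic closure $\overline F$, consider the family of finite extensions of $F$ which embed in $D$. Its members are separable, hence simple, and the family is stable under taking conjugates and subextensions. The compositum of two members, isomorphic to $F(a)$ and $F(b)$, is isomorphic to $F(a)[q]/(g)$ for some $g$ as in Lemma \ref{composita}, and so it belongs to the family. The union $N$ of the family satisfies (3).

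Assume (3). We check the condition of Theorem \ref{criterion}. Let $a\in D$, $C=C_a$ and $L=F(a)$, so that $L$ is the centre of $C$. Let $\bb\in D^m_c$ solve a system \eqref{system} over $C$, and put $K=F(b_1,\ldots,b_m)$. This is a finite separable extension of $F$, so $K\otimes_FL$ is a finite product of fields $K_i$. The action of $C[q_1,\ldots,q_m]$ on $D_\bb$ factors through the action $u\cdot(k\otimes c)=kuc$ of
\[K\otimes_FC=\prod_iK_i\otimes_LC .\]
Each $K_i$ is generated by copies of $K$ and $L$. Since $N$ is normal, $K_i$ embeds in $N$, and hence in $D$. By the Skolem--Noether theorem we can choose the embedding to be the identity on $L$, and then its image lies in $C$. Lemma \ref{embed}, applied to $C$, shows that $D_\bb$ is a split module over $C[q_1,\ldots,q_m]$. In this module $1\cdot P_j=0$ for all $j$, and $1\cdot Q\neq0$. Lemma \ref{split}, applied to $C$, gives a solution in $C^m_c$.
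\end{proof}

In finite dimension the solutions can be listed. Recall that a field is {\em Pythagorean} if every sum of squares in it is a square, and {\em formally real} if $-1$ is not a sum of squares.

\begin{theorem}\label{finite}
Let $1<\dim_FD<\infty$. The following are equivalent:
\begin{enumerate}
\item $D$ is slice determined;
\item $D$ satisfies \eqref{W};
\item $F$ is formally real and Pythagorean, and $D\cong(-1,-1)_F$.
\end{enumerate}
\end{theorem}
\begin{proof}
We know that (1) implies (2). If (3) holds, the square of a non-zero pure quaternion is the opposite of a non-zero square of $F$. Hence every subfield of $D$ properly containing $F$ is isomorphic to $F(\sqrt{-1})$, and Theorem \ref{algebraic} gives (1).

Assume (2), and choose a maximal subfield $L=F(a)$ which is separable over $F$. Then $C_a=L$, and Lemma \ref{composita} shows that
\begin{equation}\label{splits}
\text{the minimal polynomial over $F$ of every element of $D$ splits in $L$.}
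\end{equation}
In particular $L/F$ is a non-trivial Galois extension.

Let $\tau\in\Gal(L/F)$ have prime order $p$, and let $K$ be its fixed field. The centralizer $A$ of $K$ in $D$ is a central division algebra of degree $p$ over $K$, containing $L$. It is therefore a cyclic algebra, generated by $L$ and an element $y$ with
\[yxy^{-1}=\tau(x)\quad(x\in L),\qquad y^p=\beta\in K,\]
and $\beta$ is not a norm from $L$. The minimal polynomial of $y$ over $K$ is $q^p-\beta$. By \eqref{splits} it has a root $x\in L$, and the norm of $x$ is $(-1)^{p-1}\beta$. It follows that $p=2$ and that the characteristic is not $2$. Then $\tau(x)=-x$ and $(x^{-1}y)^2=-1$. Since $x^{-1}y\notin K$, its minimal polynomial over $K$ is $q^2+1$. By \eqref{splits} again, $L$ contains a square root $i$ of $-1$, and $i\notin K$, so that $\tau(i)=-i$.

This conclusion holds for every $\tau$ of prime order. Thus $\Gal(L/F(i))$ has no element of prime order, which means that $L=F(i)$ and that $D$ is a quaternion algebra. By \eqref{splits}, the square of any non-zero pure quaternion is a non-square of $F$ which becomes a square in $F(i)$; hence it is the opposite of a square of $F$. Rescaling two anticommuting pure quaternions, we get $D\cong(-1,-1)_F$, with standard generators $i,j$. Since $(ri+sj)^2=-(r^2+s^2)$ for $r,s\in F$, the field $F$ is Pythagorean. As $-1$ is not a square in $F$, it is also formally real.
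\end{proof}

\begin{remark}
The Hamilton quaternions over $\mathbb R((t))$ are slice determined, although this field is not real closed. The rational Hamilton quaternions are not: the right ideal generated by $q_1^2+2$ and $q_2-i$ vanishes at $(i+j,i)$ and has no commuting zero.
\end{remark}

\section{The Strong Nullstellensatz over locally finite division rings}

With Theorem \ref{algebraic} at hand, we can decide when \eqref{N} holds over a locally finite division ring. The passage from completely prime to maximal right ideals in the next proof is a reduction to finite dimension, where results of this kind are known (see \cite{AP1,Ci,CS}).

\begin{theorem}\label{strong}
For a locally finite division ring $D$ with centre $F$, the following are equivalent:
\begin{enumerate}
\item $\J(\V(I))=\sqrt I$ for every $n$ and every right ideal $I$ of $R_n$;
\item the same holds for $n\le2$;
\item $F$ is perfect and every non-constant polynomial in $F[q]$ has a root in $D$.
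\end{enumerate}
When these conditions hold, $D$ is slice determined.
\end{theorem}
\begin{proof}
Clearly (1) implies (2). Assume (2). A non-constant $f\in F[q]$ lies in a maximal right ideal of $R_1$. Hence $f*R_1$ has a proper radical, and its zero set is not empty. By Proposition \ref{weyl} and Lemma \ref{inseparable}, all elements of $D$ are separable over $F$. Thus every irreducible polynomial over $F$ is separable, and (3) holds.

Assume (3). Every finite extension of $F$ is simple, and so it embeds in $D$. By Theorem \ref{algebraic}, with $N=\overline F$, the ring $D$ is slice determined. Using Lemma \ref{ideal} we get
\[\J(\V(I))=\bigcap_{\bb\in\V_c(I)}E_\bb\supseteq\sqrt I,\]
because each $E_\bb$ is a maximal right ideal containing $I$.

Now let $Q\notin\sqrt I$, and choose a completely prime right ideal $H\supseteq I$ with $Q\notin H$. Let $A\subseteq D$ be an $F$-subalgebra of finite dimension which contains the coefficients of $Q$ and of a finite set of generators of $H$. Note that $A$ is a division ring. Put
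\[H_0=H\cap A[\bq],\qquad\mathfrak p=H\cap F[\bq].\]
Every $g\in F[\bq]$ satisfies $g*H\subseteq H$. As $H$ is completely prime, $\mathfrak p$ is a prime ideal and $A[\bq]/H_0$ is a torsion-free module over $S=F[\bq]/\mathfrak p$. Being finitely generated, this module embeds in a free $S$-module. The class of $Q$ has a non-zero coordinate there, and the maximal ideals of $S$ have zero intersection. Hence there is a maximal ideal $\mathfrak m\supseteq\mathfrak p$ of $F[\bq]$ such that
\[Q\notin\mathfrak c:=H_0+\mathfrak m*A[\bq].\]
A left basis of $D$ over $A$ containing $1$ is also a left basis of $R_n$ over $A[\bq]$. It follows that $(\mathfrak c*R_n)\cap A[\bq]=\mathfrak c$, and so $Q$ does not belong to $\mathfrak c*R_n=H+\mathfrak m*R_n$.

The field $K=F[\bq]/\mathfrak m$ is a finite extension of $F$, and $R_n/(H+\mathfrak m*R_n)$ is a module over $K\otimes_FD$. It is split, by Lemma \ref{embed}. Applying Lemma \ref{split} to the class of $1$, we find $\bb\in\V_c(H)\subseteq\V_c(I)$ with $Q(\bb)\neq0$. Therefore $Q\notin\J(\V(I))$.
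\end{proof}

It remains to construct rings satisfying condition (3) in infinite dimension. Roots cannot simply be adjoined to the centre, since this would eventually split any given division algebra of finite dimension. Instead, we put the root in a second division algebra and force the two algebras to become isomorphic. The use of index reduction to embed division algebras in a common one goes back to \cite{SV2,RS}; we prove the version that we need.

From now on all fields have characteristic zero, and central simple algebras have finite dimension. For a prime $p$, we write $e_p$ for the largest power of $p$ dividing an integer $e$. We use the following standard facts (see \cite{Dr,Sa}). The exponent of a Brauer class divides its index. The index of a class after a field extension divides the original index, and equals it if the extension is purely transcendental. If $p\nmid j$, the classes $\alpha$ and $j\alpha$ have indices with the same $p$-part. We also need the theorem of Schofield and Van den Bergh.

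\begin{theorem}\cite{SV1}\label{SVdB}
Let $B$ and $B'$ be central simple algebras over a field $K$, and let $K(X)$ be the function field of the Severi--Brauer variety of $B'$. Then
\[\ind(B\otimes_KK(X))=\min_{j\in\mathbb Z}\ \ind([B]+j[B']).\]
\end{theorem}

The next lemma is the well-known construction of a generic crossed product (see \cite{Sa}). We include the argument.

\begin{lemma}\label{crossed}
Let $L/k$ be a Galois extension of degree $e$. There are finitely generated extensions $k\subseteq K\subseteq K'$ and a central division $K$-algebra $\Delta$ of degree and exponent $e$, such that $L$ embeds in $\Delta$ over $k$, the field $K'$ splits $\Delta$, and $K'/k$ is purely transcendental.
\end{lemma}
\begin{proof}
Let $G=\Gal(L/k)$, and let $I_G$ be the augmentation ideal of $\mathbb Z[G]$. Choose an exact sequence $0\to M\to M'\to I_G\to0$, with $M'$ a free $\mathbb Z[G]$-module of finite rank. Then
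\[H^2(G,M)\cong H^1(G,I_G)\cong\mathbb Z/e\mathbb Z .\]
The group $G$ acts on the group algebra $L[M]$ through both $L$ and $M$, and hence on its field of fractions $L(M)$; the same holds for $M'$. Put $K=L(M)^G$ and $K'=L(M')^G$.

The group of units of $L[M]$ is the $G$-module $L^\times\times M$. Since $L[M]$ is factorial, the quotient of $L(M)^\times$ by these units is a permutation module, and its first cohomology vanishes. Thus $H^2(G,M)$ injects in $H^2(G,L(M)^\times)=\Br(L(M)/K)$. The crossed product $\Delta$ defined by a generator has degree $e$ and exponent $e$. So it is a division algebra, and it contains $L$.

Since $H^2(G,M')=0$, the field $K'$ splits $\Delta$. Finally, $L(M')$ is a field of rational functions in variables permuted by $G$. By Galois descent, the $L$-span of these variables has a basis of invariant elements. This basis is algebraically independent and generates $K'$ over $k$.
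\end{proof}

\begin{lemma}\label{pad}
Let $A$ be a central division algebra over $k$, and let $r\ge1$. There are a finitely generated extension $k_1/k$, in which $k$ is algebraically closed, and a central simple $k_1$-algebra $U$ of degree $r$, such that $A\otimes_kU$ is a division algebra.
\end{lemma}
\begin{proof}
Let $\sigma$ permute cyclically the variables of $T=k(y_1,\ldots,y_r)$. Since $A\otimes_kT$ is a division ring, the skew polynomial ring $(A\otimes_kT)[t;\sigma]$ is a domain. Inverting the non-zero elements of the central subring $T^\sigma[t^r]$, we obtain $A\otimes_kU$, where $U$ is a cyclic algebra of degree $r$ over $k_1=T^\sigma(t^r)$. This is a domain of finite dimension over $k_1$, hence a division algebra.
\end{proof}

Combining these results, we can adjoin one root at a time.

\begin{proposition}\label{adjoin}
Let $A$ be a central division algebra over $k$, and let $f\in k[q]$ be non-constant. There are a finitely generated extension $k'/k$ and a central division algebra over $k'$ which contains $A$ as a $k$-subalgebra and contains a root of $f$.
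\end{proposition}
\begin{proof}
Let $L$ be a splitting field of $f$ over $k$. Put $g=[L:k]$, $m=g\deg A$ and $e=m^2$. Apply Lemma \ref{pad} twice, with $r=g$ and then with $r=m$. We obtain a division algebra $B\supseteq A$ of degree $e$, whose exponent divides $m$, over a field $k_1$ in which $k$ is algebraically closed. In particular $L_1=L\otimes_kk_1$ is a field.

Let $s=e/g$, and let $k_2$ be the fixed field of the cyclic permutation of the variables of $k_1(z_1,\ldots,z_s)$. Then $L_1(z_1,\ldots,z_s)$ is Galois of degree $e$ over $k_2$. Apply Lemma \ref{crossed} to this extension, obtaining $K$, $K'$ and $\Delta$. The algebra $\Delta$ contains a root of $f$. The algebra $B$ remains a division algebra over $k_2$, which lies in a purely transcendental extension of $k_1$, and hence also over $K'$ and over $K$. Write $B_K=B\otimes_{k_1}K$.

We claim that, for every integer $j$, the index of
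\[\alpha_j=(1-j)[B_K]+j[\Delta]\in\Br(K)\]
is divisible by $e$. Let $p$ be a prime dividing $e$.

If $p\nmid j$, the $p$-primary component of $j[\Delta]$ has order $e_p$, while that of $(1-j)[B_K]$ has order at most $m_p<e_p$. So $e_p$ divides the exponent of $\alpha_j$, and hence its index.

If $p\mid j$, then $p\nmid1-j$. Over $K'$ the class $\alpha_j$ becomes $1-j$ times the class of a division algebra of degree $e$. Again $e_p$ divides its index, and the claim is proved.

Let $k'$ be the function field of the Severi--Brauer variety of $\Delta\otimes_KB_K^{\rm op}$. By the claim and Theorem \ref{SVdB}, $B_K\otimes_Kk'$ is a division algebra. It has the same degree and the same Brauer class as $\Delta\otimes_Kk'$, so the two are isomorphic over $k'$. It therefore contains both $A$ and a root of $f$.
\end{proof}

\begin{theorem}\label{existence}
Let $A$ be a countable division ring of characteristic zero and of finite dimension over its centre. Then $A$ embeds in a countable, locally finite division ring $D$, of infinite dimension over its centre, such that
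\[\J(\V(I))=\J(\V_c(I))=\sqrt I\]
for every $n$ and every right ideal $I$ of $D[q_1,\ldots,q_n]$.
\end{theorem}
\begin{proof}
By Lemma \ref{pad}, $A$ embeds in a central division algebra $A_0$ of degree at least $3$ over a countable field $F_0$. Choose a bijection $j\mapsto(\mu(j),\nu(j))$ from $\mathbb N$ to $\mathbb N^2$ with $\mu(j)\le j$. We construct increasing sequences of countable fields $F_j$ and of central division $F_j$-algebras $A_j$. Once $F_j$ is defined, list the non-constant polynomials over it as $f_{j,0},f_{j,1},\ldots$. Then let $F_{j+1}$ and $A_{j+1}$ be given by Proposition \ref{adjoin}, applied to $A_j$ and $f_{\mu(j),\nu(j)}$.

The union $D=\bigcup A_j$ is a division ring with centre $F=\bigcup F_j$. It is locally finite, because each $A_jF\cong A_j\otimes_{F_j}F$ has finite dimension over $F$. Every non-constant polynomial over $F$ has been treated at some step, and so it has a root in $D$. By Theorem \ref{strong}, $D$ is slice determined and satisfies the stated equalities. Finally $\dim_FD\geq\dim_{F_0}A_0\ge9$, so Theorem \ref{finite} shows that this dimension is infinite.
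\end{proof}

\begin{remark}
Taking $n=1$, we see that every non-constant polynomial in $D[q]$ has a root in the ring $D$ of Theorem \ref{existence}. Thus the theorem of Baer recalled in the Introduction does not extend from division rings of finite dimension to locally finite ones. On the other hand, some restriction on $A$ is needed in Theorem \ref{existence}: by Proposition \ref{weyl}, the Strong Nullstellensatz fails over every division ring containing a Weyl algebra.
\end{remark}

\end{document}
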